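# Truncation and algebraic differential equations in transseries and surreal numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K\supseteq\mathbb R$ be a truncation closed differential subfield of the field $\mathbb T$ of transseries. Camacho proved that the Liouville closure of $K$ is truncation closed if $K$ satisfies a splitting condition. We remove this condition and prove the same conclusion for the closure of $K$ under linear differential equations, under algebraic differential equations of bounded order, and under all algebraic differential equations. These results also hold for the surreal numbers. If $K\subseteq\mathbb T$ has asymptotic integration, then exactly one of its newtonizations in $\mathbb T$ is truncation closed.

## 1. Introduction

Let $\mathbb T$ be the field of logarithmic-exponential transseries with the derivation $d/dx$ [ADH, Appendix A]. Let $\mathbf{No}$ be the field of surreal numbers with the Berarducci–Mantova derivation [BM]. The elements of both fields are generalized series. A *truncation* of a series is an initial segment of it, possibly of transfinite length. A set is *truncation closed* if it contains all truncations of its elements.

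### Previous results

Truncation closedness is preserved by real closure, by henselization, and by adjoining values of suitable families of power series. These results are due to Mourgues–Ressayre, Fornasiero, van den Dries and Freni [MR, Fo, D, Fr].

For grid-based transseries, van der Hoeven [vdH2] constructed differentially algebraic extensions of *transserial Hardy fields*. These are truncation closed fields subject to further conditions, including conditions on logarithms of monomials. His work covers the transseries that are differentially algebraic over $\mathbb R$.

For general subfields of $\mathbb T$, the best result I know is the following, which has a precursor in [C0].

**Theorem** (Camacho [C, Theorem 8.3]). *Let $K\supseteq\mathbb R$ be a truncation closed differential subfield of $\mathbb T$ whose group of monomials splits. Then its Liouville closure in $\mathbb T$ is truncation closed, and its group of monomials splits.*

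A group of monomials *splits* if it contains, with each monomial, the factors of that monomial at each exponential level. This fails, for example, for $\mathbb R(x,e^x,e^{e^x+x^2})$. Camacho uses the derivation $x\,d/dx$, but the substitution $x\mapsto e^x$ makes the two settings equivalent [C, §8.1]. In [C, §8.4] he asks whether his theorem extends to linear equations of higher order and to the newtonization.

### New results

Let $K\subseteq H$ be differential fields, and fix a class of nonzero differential polynomials. The *closure* of $K$ in $H$ is the smallest differential field $F$ with $K\subseteq F\subseteq H$ that contains every zero in $H$ of every $P\in F\{Y\}$ in that class. We use four classes, where degree means total degree.

| Closure | Polynomials allowed |
|---|---|
| $K^{\mathrm{Li}}$ | order $0$, or order $1$ and degree $1$ |
| $K^{\mathrm{lin}}$ | degree $1$, any order |
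| $K^{[r]}$, for $r\ge1$ | order at most $r$, any degree |
| $K^{\mathrm{da}}$ | all |

The field $K^{\mathrm{da}}=\bigcup_rK^{[r]}$ consists of the elements of $H$ that are differentially algebraic over $K$. For $\mathbb R\subseteq K\subseteq H=\mathbb T$, the field $K^{\mathrm{Li}}$ is the usual Liouville closure.

**Theorem A.** *Let $H$ be $\mathbb T$ or $\mathbf{No}$, and let $K\supseteq\mathbb R$ be any truncation closed differential subfield of $H$. Then $K^{\mathrm{Li}}$, $K^{\mathrm{lin}}$, $K^{\mathrm{da}}$ and all $K^{[r]}$ are truncation closed. For $H=\mathbb T$, their groups of monomials split.*

In particular, if $y$ is differentially algebraic over $K$, then so is every truncation of $y$. Most of Theorem A follows from three axioms on supports, which define the *admissible* fields of §2.

**Theorem B.** *Let $H$ be admissible with coefficient field $k$, and let $K\supseteq k$ be a truncation closed differential subfield. Then $K^{\mathrm{Li}}$, $K^{\mathrm{da}}$ and all $K^{[r]}$ are truncation closed.*

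Camacho's questions refer to the smallest linearly surjective, or newtonian, differential subfield of $\mathbb T$ containing $K$. Such smallest subfields need not exist (Example 6.1). Theorem A answers the linear question for the closure that adjoins all solutions. The next theorem answers the newtonization question and gives a linear version that adds no monomials. Here $\mathfrak M_K$ is the group of monomials in $K$.

**Theorem C.** *Let $K\supseteq\mathbb R$ be a truncation closed differential subfield of $\mathbb T$ with asymptotic integration, and put $N=K^{\mathrm{da}}\cap\mathbb R[[\mathfrak M_K]]$.*

1. *$N$ is the unique truncation closed newtonization of $K$ in $\mathbb T$. If there is a smallest newtonian differential subfield of $\mathbb T$ containing $K$, it equals $N$.*
2. *The linear closure of $K$ in $N$ is truncation closed and linearly surjective.*

*Both fields have monomial group $\mathfrak M_K$.*

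The proofs follow the strategy of [MR] and [vdH2] of examining the shortest truncation outside $K$. The main new tool is Proposition 3.3: if this truncation has no last term, it satisfies an equation of no greater order and degree than the original series. Theorems A and B do not use the theory of newtonian fields.

## 2. Admissible fields

Let $k$ be a field of characteristic $0$ and $(\mathfrak M,\prec)$ a multiplicative ordered abelian group. The Hahn field $k[[\mathfrak M]]$ consists of the series $f=\sum f_{\mathfrak m}\mathfrak m$ with reverse well-ordered support. Put $\mathfrak d(f)=\max\operatorname{supp}f$, with $\mathfrak d(0)=0$. The relations $\prec,\preceq,\asymp$ compare these leading monomials, and $f\sim g$ means $f-g\prec f$.

Put $f|_{\mathfrak n}=\sum_{\mathfrak m\succ\mathfrak n}f_{\mathfrak m}\mathfrak m$. We write $f\trianglelefteq y$ if $f$ is a truncation of $y$, that is, if $y-f\prec\mathfrak n$ for all $\mathfrak n\in\operatorname{supp}f$. The proper truncations of $y$ are the $y|_{\mathfrak n}$ with $\mathfrak n\in\operatorname{supp}y$. A truncation closed field containing $k$ contains the supports of its elements.

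**Fact 2.1** ([D, Theorem 1.1]). *The subfield of $k[[\mathfrak M]]$ generated by a truncation closed set is truncation closed.*

Let $H$ be a truncation closed subfield of $k[[\mathfrak M]]$ containing $k$ and $\mathfrak M$, equipped with a derivation $\partial$. Write $h'=\partial h$ and $h^\dagger=h'/h$. Define the upward closed set
$$\Phi=\{\phi\in\mathfrak M:\ \varepsilon'\prec\phi\text{ for all }\varepsilon\in H\text{ with }\varepsilon\prec1\}.$$
We call $H$ **admissible** if the following hold.

- **(A1)** $\operatorname{supp}h'\subseteq\bigcup_{\mathfrak m\in\operatorname{supp}h}\operatorname{supp}(h_{\mathfrak m}\mathfrak m)'$ for all $h\in H$.
- **(A2)** $\operatorname{supp}(c\mathfrak m)^\dagger\subseteq\Phi$ for all $c\in k^\times$ and $\mathfrak m\in\mathfrak M$.
- **(A3)** If $\mathfrak q\in\operatorname{supp}\mathfrak q^\dagger$, then $\mathfrak q$ is the least element of $\operatorname{supp}\mathfrak q^\dagger$.

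A **t-field** is a truncation closed differential subfield of $H$ containing $k$. A t-field $K$ in an admissible field is itself admissible, with monomial group $\mathfrak M_K=\mathfrak M\cap K$. Put $\Phi_K=\Phi\cap K$.

**Lemma 2.2.** *Parts (a) and (b) hold for any $H$ as above. Parts (c) and (d) hold for admissible $H$.*

(a) *If $\phi\in\Phi$ and $h\preceq1$, then $h'\preceq\phi$.*

(b) *If $\mathfrak p\in\Phi$ and $\mathfrak p\preceq\mathfrak q\in\mathfrak M$, then $\mathfrak p^\dagger-\mathfrak q^\dagger\prec\mathfrak q$.*

(c) *If $z\sim\mathfrak m\in\mathfrak M$, then $\mathfrak m^\dagger\trianglelefteq z^\dagger$.*

(d) *If $K$ is a t-field, $h\in H$ and $\operatorname{supp}h\subseteq K$, then $\operatorname{supp}h'\subseteq\Phi_K\cdot\operatorname{supp}h\subseteq K$.*

*Proof.* (a) Otherwise $\varepsilon=\phi/h'\prec1$ and $(h\varepsilon)'=\phi+h\varepsilon'\sim\phi$, although $h\varepsilon\prec1$.

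(b) We may assume $\mathfrak p\prec\mathfrak q$. Then $(\mathfrak p/\mathfrak q)(\mathfrak p^\dagger-\mathfrak q^\dagger)=(\mathfrak p/\mathfrak q)'\prec\mathfrak p$.

(c) Write $z=\mathfrak m(1+\varepsilon)$ with $\varepsilon\prec1$. Then $z^\dagger-\mathfrak m^\dagger=\varepsilon'/(1+\varepsilon)\prec\phi$ for all $\phi\in\Phi$. Now use (A2).

(d) For $\mathfrak m\in\operatorname{supp}h$ we have $(h_{\mathfrak m}\mathfrak m)^\dagger\in K$, so its support lies in $\Phi_K$ by (A2). Now use (A1). ∎

The differential Hahn fields of [C, Chapter 6] are admissible. There the derivation acts termwise, $1\in\Phi$, and every $(c\mathfrak m)^\dagger$ lies in $k$.

Both $\mathbb T$ and $\mathbf{No}$ are Liouville closed $H$-fields with constant field $\mathbb R$. In particular they satisfy the standard rules
$$f\prec g\not\asymp1\ \Rightarrow\ f'\prec g',\qquad\qquad 1\prec f\preceq g\ \Rightarrow\ f^\dagger\preceq g^\dagger.\tag{1}$$

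**Lemma 2.3.** *$\mathbb T$ and $\mathbf{No}$ satisfy (A1)–(A3).*

*Proof.* Both derivations act termwise, which gives (A1).

Let $\ell_\alpha$ be the iterated logarithms. In $\mathbb T$, the index $\alpha$ is finite and $\ell_0=x$. In $\mathbf{No}$, it is any ordinal and $\ell_\alpha=\omega^{\omega^{-\alpha}}$ [ADH2, §2]. In both cases the elements
$$\gamma_\alpha:=\ell_\alpha^\dagger=\ell_{\alpha+1}'=\exp\Big(-\sum_{\beta\le\alpha}\ell_{\beta+1}\Big)$$
are strictly decreasing monomials, and
$$\gamma_\alpha^\dagger=-\sum_{\beta\le\alpha}\gamma_\beta.\tag{2}$$
By (1), $\gamma_\alpha\in\Phi$. So (A2) follows from this claim: *for each monomial $\mathfrak m$, every element of $\operatorname{supp}\mathfrak m^\dagger$ is $\succeq\gamma_\alpha$ for some $\alpha$.*

In $\mathbb T$, write $\mathfrak m=\mathfrak n\circ\ell_n$ with $\mathfrak n$ an exponential transmonomial. Then $x\mathfrak n^\dagger$ is a real number plus a series with support $\succ1$ [C, §§7.1–7.2]. The claim follows from $\mathfrak m^\dagger=\gamma_n\cdot\big((x\mathfrak n^\dagger)\circ\ell_n\big)$.

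In $\mathbf{No}$, we have $\mathfrak m^\dagger=(\log\mathfrak m)'$, where $\log\mathfrak m$ has support $\succ1$. The derivation is defined as a sum of path derivatives ([BM, §6], [ADH2, §1]). Hence each monomial of $(\log\mathfrak m)'$ has the form $\mathfrak n_1\cdots\mathfrak n_j\lambda'$, with $j\ge0$, all $\mathfrak n_i\succ1$, and $\lambda\succ1$ log-atomic. Choose $\alpha$ with $\ell_{\alpha+1}\prec\lambda$. Then $\gamma_\alpha\prec\lambda'$, which proves the claim.

For (A3), let $\mathfrak q\in\operatorname{supp}\mathfrak q^\dagger$ and choose $\gamma_\alpha\preceq\mathfrak q$. Lemma 2.2(b) gives $\mathfrak q\in\operatorname{supp}\gamma_\alpha^\dagger$. So $\mathfrak q=\gamma_\beta$ for some $\beta$, and (2) gives (A3). ∎

That $\mathbf{No}$ is a proper class causes no difficulty. Every subset of $\mathbf{No}$ lies in a Liouville closed t-field $H$ that is a set, obtained by closing off in countably many steps. Each such $H$ is admissible. A closure of $K$ in $\mathbf{No}$ is the directed union of the corresponding closures of $K\cap H$ in these fields $H$. So it suffices to prove Theorem A for $\mathbb T$ and for these $H$.

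## 3. Truncations with no last term

In §§3–4, $H$ is admissible and $K$ is a t-field. A **limit over $K$** is an element $f\in H\setminus K$ whose proper truncations all lie in $K$ and whose support has no least element. Such an $f$ has $\operatorname{supp}f\subseteq K$.

The truncations of any $y\in H\setminus K$ are well-ordered by $\trianglelefteq$, so there is a shortest one, $f$, outside $K$. There are two possibilities.

- *Limit type:* $f$ is a limit over $K$.
- *Monomial type:* $f=a+c\mathfrak m$, where $a=y|_{\mathfrak m}\in K$, $c\in k^\times$ and $\mathfrak m\notin K$. Then $y-a\sim c\mathfrak m$, and $\mathfrak m$ is the largest element of $(\operatorname{supp}y)\setminus K$.

The first lemma is a linear version of an argument from [MR].

**Lemma 3.1.** *Let $V\subseteq H$ be a truncation closed $K$-subspace. If all proper truncations of $u\in H$ lie in $V$, then $V+Ku$ is truncation closed.*

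*Proof.* Truncation at a fixed monomial is additive. So it suffices to show, for $a\in K$, that all truncations of $au$ lie in $V+Ku$. We use induction on the length of the series $a$.

Let $\mathfrak n\in\operatorname{supp}(au)$, and write $\mathfrak n=\mathfrak p\mathfrak q$ with $\mathfrak p\in\operatorname{supp}a$ and $\mathfrak q\in\operatorname{supp}u$. Put $a_1=a|_{\mathfrak p}$ and $u_1=u|_{\mathfrak q}$. Since $(a-a_1)(u-u_1)\preceq\mathfrak n$, we have
$$(au)|_{\mathfrak n}=(a_1u)|_{\mathfrak n}+\big((a-a_1)u_1\big)|_{\mathfrak n}.$$
The first summand lies in $V+Ku$ by induction, and the second lies in $V$. ∎

**Lemma 3.2.** *Let $u_0,\dots,u_m,w_0,\dots,w_m\in H$ with $u_0=w_0=1$. Suppose that for every $i\ge1$ and every $\mathfrak n\in\operatorname{supp}u_i$ there are $c_0,\dots,c_{i-1}\in K$ with*
$$u_i-\sum_{j<i}c_ju_j\prec\mathfrak n\qquad\text{and}\qquad w_i-\sum_{j<i}c_jw_j\prec\mathfrak n.$$
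*Then $\sum_iKu_i$ is truncation closed. If the $u_i$ are linearly independent over $K$, then so are the $w_i$.*

*Proof.* Put $V_i=\sum_{j<i}Ku_j$, so that $V_1=K$. Given $i$ and $\mathfrak n\in\operatorname{supp}u_i$, let $v_{\mathfrak n}=\sum_{j<i}c_ju_j\in V_i$ be as in the hypothesis. If $V_i$ is truncation closed, then $u_i|_{\mathfrak n}=v_{\mathfrak n}|_{\mathfrak n}\in V_i$ for all such $\mathfrak n$. By Lemma 3.1 and induction, every $V_i$ is truncation closed.

Now suppose the $u_i$ are independent, and let $\sigma$ be the $K$-linear map with $\sigma u_i=w_i$. We show by induction on $i$ that $\sigma v\sim v$ for all nonzero $v\in V_i$. This implies that $\sigma$ is injective. The case $i=1$ is trivial.

For the inductive step it suffices to treat the elements $u_i-v$ with $v\in V_i$. Since $V_i$ is truncation closed and $u_i\notin V_i$, the series $u_i$ is not a truncation of $v$. So $u_i-v\succeq\mathfrak n$ for some $\mathfrak n\in\operatorname{supp}u_i$. Using $u_i-v_{\mathfrak n}\prec\mathfrak n$, the inductive assumption, and $w_i-\sigma v_{\mathfrak n}\prec\mathfrak n$ in turn, we get
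$$u_i-v\ \sim\ v_{\mathfrak n}-v\ \sim\ \sigma v_{\mathfrak n}-\sigma v\ \sim\ w_i-\sigma v.\qquad∎$$

**Proposition 3.3.** *Let $f$ be a limit over $K$.*

(a) *The differential field $K\langle f\rangle$ generated by $f$ over $K$ is a t-field.*

(b) *Let $f\trianglelefteq y\in H$. If $y$ is a zero of a nonzero differential polynomial over $K$ of order $\le r$ and degree $\le d$, then so is $f$.*

*Proof.* Fix $y\in H$ with $f\trianglelefteq y$. For (a), take $y=f$.

*Claim.* For $n\ge0$ and $\mathfrak n\in\operatorname{supp}f^{(n)}$, there is $\Lambda\in K+\sum_{j<n}KY^{(j)}$ such that $t^{(n)}-\Lambda(t)\prec\mathfrak n$ for both $t=f$ and $t=y$.

By Lemma 2.2(d), $\mathfrak n=\mathfrak m\phi_1\cdots\phi_n$ with $\mathfrak m\in\operatorname{supp}f$ and $\phi_i\in\Phi_K$. Choose $\mathfrak p\in\operatorname{supp}f$ with $\mathfrak p\prec\mathfrak m$, and put $a=f|_{\mathfrak p}$. Then $a,\mathfrak p\in K$, and $t-a\preceq\mathfrak p$ for $t=f,y$. If $n=0$, take $\Lambda=a$. Otherwise put $\phi=\min_i\phi_i$ and define $\Lambda$ by
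$$Y^{(n)}-\Lambda=\mathfrak p\,\phi^n\,(\phi^{-1}\partial)^n\Big(\frac{Y-a}{\mathfrak p}\Big).$$
The right side has coefficient $1$ at $Y^{(n)}$, so $\Lambda$ has the required form. By Lemma 2.2(a), its value at $t$ is $\preceq\mathfrak p\phi^n\prec\mathfrak n$. This proves the claim.

List the monomials $Y^{e_0}(Y')^{e_1}\cdots(Y^{(r)})^{e_r}$ of degree $\le d$ as $M_0=1,M_1,\dots,M_m$, in order of nondecreasing weight $\sum_n(n+1)e_n$. We check the hypothesis of Lemma 3.2 for $u_i=M_i(f)$ and $w_i=M_i(y)$.

Let $i\ge1$, write $M_i=\prod_sY^{(n_s)}$, and let $\mathfrak n\in\operatorname{supp}M_i(f)$. Then $\mathfrak n=\prod_s\mathfrak n_s$ with $\mathfrak n_s\in\operatorname{supp}f^{(n_s)}$. Take $\Lambda_s$ for $(n_s,\mathfrak n_s)$ from the claim. Expanding the product gives
$$\prod_s\big(Y^{(n_s)}-\Lambda_s\big)=M_i-\sum_{j<i}c_jM_j\qquad(c_j\in K),$$
because all terms other than $M_i$ have smaller weight, order $\le r$ and degree $\le d$. The values of this product at $f$ and at $y$ are both $\prec\mathfrak n$, as required.

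By Lemma 3.2, a linear dependence among the $M_i(y)$ forces one among the $M_i(f)$. This is (b). The lemma also shows that $\sum_iKM_i(f)$ is truncation closed. Taking the union over all $r$ and $d$, and applying Fact 2.1, gives (a). ∎

## 4. New monomials, and the proof of Theorem B

The next proof iterates logarithmic derivatives, an idea used for $H$-fields in [ADH, §16.1].

**Proposition 4.1.** *Let $E$ be a differential field with $K\subsetneq E\subseteq H$, of finite transcendence degree over $K$. Suppose every element of $E\setminus K$ has monomial type. Then some monomial $\mathfrak m\notin K$ satisfies $\mathfrak m'\in K\mathfrak m+K$.*

*Proof.* The set $X=\mathfrak d(E^\times)\setminus K$ is nonempty by hypothesis. We may assume $\mathfrak m^\dagger\notin K$ for all $\mathfrak m\in X$, since otherwise we are done.

Given $\mathfrak m\in X$, choose $z\in E$ with $z\sim\mathfrak m$. By Lemma 2.2(c), $\mathfrak m^\dagger\trianglelefteq z^\dagger$. Hence $z^\dagger\in E\setminus K$, and $\mathfrak m^\dagger$ and $z^\dagger$ have the same shortest truncation outside $K$. Write this truncation as $a+c\,\chi(\mathfrak m)$, with $a\in K$ and last term $c\,\chi(\mathfrak m)$. Then $\chi(\mathfrak m)$ is the largest element of $(\operatorname{supp}\mathfrak m^\dagger)\setminus K$. It equals $\mathfrak d(z^\dagger-a)$, so it lies in $X$, and it lies in $\Phi$ by (A2). This defines a map $\chi:X\to X\cap\Phi$.

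We show that $\chi$ has finite image. Suppose $\chi(\mathfrak m_1)\succ\dots\succ\chi(\mathfrak m_n)$. Let $e_1,\dots,e_n$ be integers, not all zero, and let $i$ be least with $e_i\ne0$. Then $\chi(\mathfrak m_i)$ lies in the support of
$$\sum_je_j\mathfrak m_j^\dagger=\Big(\prod_j\mathfrak m_j^{e_j}\Big)^\dagger.$$
Therefore $\prod_j\mathfrak m_j^{e_j}\notin K$. Choose $z_j\in E$ with $z_j\sim\mathfrak m_j$. The terms of a nonzero polynomial over $K$ in $z_1,\dots,z_n$ then have distinct leading monomials, so the $z_j$ are algebraically independent over $K$. Thus $n\le\operatorname{trdeg}(E/K)$.

It follows that $\chi$ has a cycle. Let $\mathfrak q$ be the largest member of this cycle, and let $\mathfrak p$ be the member with $\chi(\mathfrak p)=\mathfrak q$. Then $\mathfrak p\in\Phi$ and $\mathfrak p\preceq\mathfrak q$. The series $\mathfrak p^\dagger$ has a truncation $a+c\mathfrak q$ with $a\in K$ and last term $c\mathfrak q$. By Lemma 2.2(b), this is also a truncation of $\mathfrak q^\dagger$. By (A3), $\mathfrak q^\dagger=a+c\mathfrak q$. So $\mathfrak m=1/\mathfrak q\notin K$ satisfies $\mathfrak m'=-a\mathfrak m-c$. ∎

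Let $F$ be any of the four closures of $K$ in $H$, and let $L$ be the field generated by all t-fields contained in $F$. By Fact 2.1, $L$ is the largest t-field in $F$. It has two properties.

- **(L1)** No element of $F$ is a limit over $L$.
- **(L2)** Every monomial $\mathfrak m$ with $\mathfrak m'\in L\mathfrak m+L$ lies in $L$.

Property (L1) follows from Proposition 3.3(a). For (L2), note that $\mathfrak m\in F$ and that $L(\mathfrak m)$ is a t-field by Fact 2.1.

To prove $L=F$, it suffices to show that no $y\in H\setminus L$ is a zero of an allowed polynomial over $L$.

**Proof of Theorem B.** Suppose that such a $y$ exists.

*Case $F=K^{[r]}$.* The field $E=L\langle y\rangle$ has transcendence degree $\le r$ over $L$. So every element of $E$ satisfies a nontrivial equation of order $\le r$ over $L$. If an element of $E\setminus L$ had limit type over $L$, the corresponding limit would lie in $F$ by Proposition 3.3(b), contradicting (L1). So Proposition 4.1 applies to $L\subsetneq E$, and this contradicts (L2).

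*Case $F=K^{\mathrm{da}}$.* This field is the union of the $K^{[r]}$, so it is truncation closed.

*Case $F=K^{\mathrm{Li}}$.* By Proposition 3.3(b) and (L1), $y$ has monomial type over $L$. After subtracting an element of $L$ and dividing by an element of $k^\times$, we may assume $y\sim\mathfrak m\notin L$. By (L2), $\mathfrak m^\dagger\notin L$.

If $y$ is algebraic over $L$, then $\mathfrak m^n\in L$ for some $n\ge1$. This gives $\mathfrak m^\dagger\in L$, a contradiction.

So $y^\dagger=a+b/y$ with $a,b\in L$. Since $\mathfrak m^\dagger\trianglelefteq y^\dagger$, we have $b\neq0$. Put $\mathfrak q=\mathfrak d(b)/\mathfrak m\notin L$. Then $y^\dagger|_{\mathfrak q}=a|_{\mathfrak q}\in L$, and $\mathfrak q\in\operatorname{supp}y^\dagger$ because $\mathfrak q\notin\operatorname{supp}a$. As $\mathfrak m^\dagger$ is a truncation of $y^\dagger$ outside $L$, it too satisfies $\mathfrak m^\dagger|_{\mathfrak q}\in L$ and $\mathfrak q\in\operatorname{supp}\mathfrak m^\dagger$.

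Now $\mathfrak q^\dagger=\mathfrak d(b)^\dagger-\mathfrak m^\dagger$ with $\mathfrak d(b)^\dagger\in L$. Hence $\mathfrak q^\dagger|_{\mathfrak q}\in L$ and $\mathfrak q\in\operatorname{supp}\mathfrak q^\dagger$. By (A3), $\mathfrak q^\dagger\in L+k\mathfrak q$. So $(\mathfrak q^{-1})'\in L\mathfrak q^{-1}+L$, contradicting (L2). ∎

## 5. Linear equations, and the proof of Theorem A

In this section $H$ is $\mathbb T$ or a Liouville closed t-field in $\mathbf{No}$. Let $L$ be a differential subfield. Call $y\in H$ **$L$-finite** if $y,y',y'',\dots$ span a finite-dimensional $L$-space. These elements are exactly the zeros of differential polynomials of degree $1$ over $L$. They form an $L$-space that is closed under $\partial$ and contains all elements algebraic over $L$.

Define the Riccati polynomials by $R_0=1$ and $R_{n+1}(z)=R_n(z)'+zR_n(z)$, so that $R_n(y^\dagger)=y^{(n)}/y$. The next lemma is a form of the classical Newton polygon method for Riccati equations; compare [vdH1, Chapter 7].

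**Lemma 5.1.** *Let $L$ be a real closed t-field, let $y\ne0$ be $L$-finite, and let $\phi\in\Phi_L$. Then $y^\dagger-a\preceq\phi$ for some $a\in L$. Consequently $y^\dagger|_\phi\in L$.*

*Proof.* Replacing $\partial$ by $\phi^{-1}\partial$, we may assume $\phi=1$. Thus $h\preceq1$ implies $h'\preceq1$. Put $z=y^\dagger$, and suppose for a contradiction that $z-a\succ1$ for all $a\in L$.

*Step 1: two formulas.* For $w\succ1$ we have
$$R_j(w)=w^j(1+\varepsilon_j)\quad\text{with }\varepsilon_j\preceq|w|^{-1/2}.\tag{3}$$
Indeed, $s=|w|^{-1/2}$ satisfies $w^\dagger/w=-2s'/(sw)\preceq s$. So (3) follows by induction from $\varepsilon_0=0$ and
$$\varepsilon_{j+1}=\varepsilon_j+j(1+\varepsilon_j)\,w^\dagger/w+\varepsilon_j'/w.$$

Take a nontrivial relation $\sum_np_ny^{(n)}=0$ with $p_n\in L$, and put $A_i=\sum_{n\ge i}\binom ni p_nR_{n-i}$. Then $A_0(z)=0$, and the last nonzero $A_i$ is an element of $L^\times$. Leibniz's rule gives $R_n(u+w)=\sum_j\binom njR_{n-j}(u)R_j(w)$, and hence
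$$A_i(u+w)=\sum_j\binom{i+j}{j}A_{i+j}(u)R_j(w).\tag{4}$$

*Step 2: the set $D=\{\mathfrak d(z-a):a\in L\}$ has no least element.* For $a\in L$, formula (4) gives $\sum_jA_j(a)R_j(z-a)=0$. Two nonzero terms of this sum must have the same leading monomial. By (3), a positive power of $\mathfrak d(z-a)$ lies in $L$. As $L$ is real closed, the leading term of $z-a$ lies in $L$. Adding this term to $a$ makes $z-a$ smaller.

*Step 3: reduction to a simple root.* The ratio of two nonzero terms $A_j(z)\mathfrak m^j$ is strictly monotone in $\mathfrak m$ with respect to $\prec$. By Step 2 there are therefore an index $d$ and a monomial $\mathfrak u\in D$ such that
$$A_j(z)\mathfrak m^j\prec A_d(z)\mathfrak m^d\qquad\text{for all }j\neq d\text{ and all }\mathfrak m\in D\text{ with }\mathfrak m\preceq\mathfrak u.$$
Here $d\ge1$, because $A_0(z)=0$. Put $B_j=\binom{d-1+j}{j}A_{d-1+j}$ and $c=B_1(z)\ne0$. The $B_j$ also satisfy (4), and $B_j(z)\mathfrak m^j\prec c\,\mathfrak m$ for $j\ne1$ and $\mathfrak m$ as above. Expanding around $z$ and using (3), we obtain, for every $a\in L$ with $a-z\preceq\mathfrak u$,
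$$B_0(a)\sim c(a-z),\qquad B_1(a)\sim c,\qquad B_j(a)\prec c\,\mathfrak u^{1-j}\quad(j\ge2).\tag{5}$$

*Step 4: improving the approximation.* For such an $a$, put $b=-B_0(a)/B_1(a)\sim z-a$. By (5),
$$\frac{\sum_jB_j(a)(bX)^j}{B_1(a)\,b}=X-1+\sum_{j\ge2}\eta_jX^j\qquad\text{with all }\eta_j\prec1.$$
This polynomial over $L$ changes sign on $[0,2]$, so it has a root $\sim1$ in $L$. Thus there is $h\in L$ with $h\sim z-a$ and $\sum_jB_j(a)h^j=0$. Note that $1\prec h\preceq\mathfrak u$ and that (5) also applies to $a+h$. By (3), (4) and (5),
$$c(a+h-z)\sim B_0(a+h)=\sum_{j\ge2}B_j(a)\big(R_j(h)-h^j\big)\preceq c\,|h|^{3/2}/\mathfrak u.$$
So $a+h-z\preceq|a-z|^{3/2}/\mathfrak u$.

Start with $a-z\asymp\mathfrak u$. One such step gives an error $\preceq\mathfrak u^{1/2}$, and a second gives an error $\preceq\mathfrak u^{-1/4}\prec1$. This is the desired contradiction. ∎

Now let $K$ be a t-field, let $F=K^{\mathrm{lin}}$, and let $L$ be the largest t-field in $F$. By Theorem B, $L^{\mathrm{Li}}\subseteq F$ is a t-field. Hence $L=L^{\mathrm{Li}}$ is Liouville closed. Call $u\in H^\times$ **flat** if $c^{-1}\prec u\prec c$ for all $c\in L$ with $c\succ1$.

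**Lemma 5.2.** *Every nonzero $L$-finite element $y$ has the form $bu$ with $b\in L^\times$ and $u$ flat.*

*Proof.* Put $z=y^\dagger$. Let $g\trianglelefteq z$ consist of the terms whose monomial is $\succ\phi$ for some $\phi\in\Phi_L$. By Lemma 5.1, $g|_\phi=z|_\phi\in L$ for all $\phi\in\Phi_L$. So all proper truncations of $g$ lie in $L$, and $\operatorname{supp}g\subseteq\Phi_L$.

Suppose $g\notin L$. Then $g\ne g|_\phi$ for all $\phi\in\Phi_L$. Hence neither $\operatorname{supp}g$ nor $\Phi_L$ has a least element, and $g$ is a limit over $L$. We check the hypothesis of Lemma 3.2 over $L$ for $u_n=R_n(g)$ and $w_n=R_n(z)$.

Let $n\ge1$ and $\mathfrak n\in\operatorname{supp}R_n(g)$. By Lemma 2.2(d) and the recursion for $R_n$, the monomial $\mathfrak n$ is a product of $n$ elements of $\Phi_L$. Choose $\phi\in\Phi_L$ with $\phi^n\prec\mathfrak n$. Put $a=g|_\phi$ and write
$$\phi^n\big(\phi^{-1}(\partial-a)\big)^n=\partial^n-\sum_{j<n}c_j\partial^j\qquad(c_j\in L).$$
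For $t\in\{g,z\}$, apply this operator to an element $v\in H^\times$ with $v^\dagger=t$, and divide by $v$. Since $t-a\preceq\phi$, Lemma 2.2(a) gives
$$R_n(t)-\sum_{j<n}c_jR_j(t)=\phi^n\Big(\phi^{-1}\partial+\frac{t-a}{\phi}\Big)^n(1)\preceq\phi^n\prec\mathfrak n.$$
So Lemma 3.2 applies.

The $R_n(z)=y^{(n)}/y$ are linearly dependent over $L$, and therefore so are the $R_n(g)$. An element $v$ with $v^\dagger=g$ is thus $L$-finite. So $v\in F$ and $g\in F$, contradicting (L1).

Hence $g\in L$. Choose $b\in L^\times$ with $b^\dagger=g$, and put $u=y/b$. Then $u^\dagger=z-g\preceq\phi$ for all $\phi\in\Phi_L$. Given $c\in L$ with $c\succ1$, the leading monomial of $(\log\log|c|)'=c^\dagger/\log|c|$ lies in $\Phi_L$ by (1). So $u^\dagger\prec c^\dagger$. By (1) again, neither $u\succeq c$ nor $u^{-1}\succeq c$ can hold. ∎

**Proof of Theorem A.** Theorem B and Lemma 2.3 settle truncation closedness for all closures except $K^{\mathrm{lin}}$. Keep the notation above, and suppose $y\in H\setminus L$ is $L$-finite.

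By Proposition 3.3(b) and (L1), $y$ has monomial type. Subtracting an element of $L$, we arrange $\mathfrak d(y)\notin L$. Dividing by an element of $L^\times$, we arrange by Lemma 5.2 that $y$ is also flat. In particular $y\not\asymp1$, so $y'\ne0$.

Apply Lemma 5.2 again to write $y'=bu$ with $b\in L^\times$ and $u$ flat. Choose $c\in L$ with $c'=b$ and with constant term $0$, so that $c\not\asymp1$. Then $s=|c|^{1/2}\in L$ satisfies $s'\asymp b/s$. There are two cases.

- If $s\succ1$, then $y\prec s$. By (1), $y'\prec s'$, so $u\prec1/s\prec1$.
- If $s\prec1$, then $s\prec y$. By (1), $s'\prec y'$, so $u\succ1/s\succ1$.

Both cases contradict the flatness of $u$. So $L=K^{\mathrm{lin}}$.

It remains to prove splitting for $H=\mathbb T$. Let $F$ be any of the four closures. It contains $\mathbb R$ and is Liouville closed, so it is closed under $\exp$ and $\log$. Let $\mathfrak m=\mathfrak m_0\cdots\mathfrak m_n\in F$ be the factorization of a monomial by increasing exponential level [C, §§7.2–7.3, 8.2]. Each sum $\log\mathfrak m_n+\dots+\log\mathfrak m_i$ is a truncation of $\log\mathfrak m$, so it lies in $F$. Hence every $\mathfrak m_i$ lies in $F$. ∎

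## 6. Newtonization

Let $M$ be a differential subfield of $\mathbb T$ containing $\mathbb R$ and all $\ell_n$. Then $M$ is an ungrounded $H$-field. It is $\omega$-free, because the sequence $\gamma_0^2+\dots+\gamma_n^2$ has no pseudolimit even in $\mathbb T$ [ADH, §11.7].

We use the following facts about such $M$. They are from [ADH, Chapter 14], with a divisibility assumption removed by Pynn-Coates [P]. Extensions here are ungrounded $H$-asymptotic valued differential field extensions.

- **(N1)** If $M$ is newtonian, it has no proper immediate differentially algebraic extension.
- **(N2)** $M$ has an immediate differentially algebraic newtonian extension. Every such extension is a *newtonization*, that is, a newtonian extension that embeds over $M$ into every newtonian extension. All newtonizations are isomorphic over $M$.
- **(N3)** If $M$ is newtonian, it is linearly surjective.

We also use that $\mathbb T$ is newtonian [ADH, Chapter 15].

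**Proof of Theorem C.** First we show that all $\ell_n$ lie in $K$. If $\ell_0,\dots,\ell_{n-1}\in K$, then $\ell_n'\in K$. Asymptotic integration gives $b\in K^\times$ with $b\not\asymp1$ and $b'\asymp\ell_n'$. By (1), $\ell_n=\mathfrak d(b)\in K$.

By Theorem A and Lemma 2.2(d), $N$ is a t-field. Its monomial group is $\mathfrak M_K$, so it is immediate over $K$. By (N2), there is an immediate differentially algebraic newtonian extension $N_1\subseteq\mathbb T$ of $N$.

Suppose $y\in N_1\setminus N$. Since the extension is immediate, $y$ does not have monomial type over $N$. So its shortest truncation $f$ outside $N$ has support in $\mathfrak M_K$. Also $y\in K^{\mathrm{da}}$, so $f\in K^{\mathrm{da}}$ by Theorem A. This gives $f\in N$, a contradiction. Thus $N=N_1$ is newtonian, and it is a newtonization of $K$ by (N2).

Let $M\subseteq\mathbb T$ be any truncation closed newtonization of $K$. It is immediate and differentially algebraic over $K$, so $M\subseteq N$. Then $M=N$ by (N1). Likewise, a smallest newtonian differential subfield containing $K$ lies in $N$, and so equals $N$ by (N1). This proves part 1.

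For part 2, work in the admissible field $H=N$. Let $F$ be the linear closure of $K$ in $N$, and let $L$ be the largest t-field in $F$. All monomials of $N$ lie in $L$, so every element of $N\setminus L$ has limit type. Proposition 3.3(b) and (L1) give $L=F$. Finally, $N$ is linearly surjective by (N3), and hence so is $F$. ∎

**Example 6.1** (smallest subfields need not exist). Let
$$K=\mathbb R(\ell_0,\ell_1,\dots),\qquad f=\sum_{n\ge0}n!\,x^{-n-1},\qquad y=f+e^{-x}.$$
Both $f$ and $y$ solve $Y'+Y=1/x$. The divergent series $f$ is transcendental over $\mathbb R(x)$. It is also transcendental over $K$, since $\ell_1,\ell_2,\dots$ are algebraically independent over $\mathbb R[[x^{\mathbb Z}]]$. For nonzero $P\in K[Y]$ we therefore have $P(y)-P(f)\prec e^{-x/2}\prec P(f)$.

So $K(f)$ and $K(y)$ are immediate extensions of $K$. By (N2), they lie in newtonian subfields $N_1$ and $N_2$ of $\mathbb T$, respectively, that are immediate over $K$. Neither subfield contains $e^{-x}$, so each contains exactly one solution of $Y'+Y=1/x$, and $N_1\cap N_2$ contains none. By (N3), there is no smallest linearly surjective differential subfield of $\mathbb T$ containing $K$, and no smallest newtonian one.

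## 7. Axiom (A2) cannot be dropped

Theorem B fails for general $H$-fields of series with a termwise derivation. Even an antiderivative can have a differentially transcendental truncation.

Choose reals $r_0,s_0,r_1,s_1,\dots$, algebraically independent over $\mathbb Q$, with $1>r_0>r_1>\dots>0$. For a $\mathbb Q$-linear map $b:\mathbb R\to\mathbb R$, let $D_b$ be the termwise $\mathbb R$-linear derivation of $H=\mathbb R[[x^{\mathbb R}]]$ with $D_bx^r=b(r)x^r$. Choose a $\mathbb Q$-linear map $c$ with $c(1)=0$ and $c(r_n)=s_n$, and put
$$\partial=D_{\mathrm{id}}+x^{-1}D_c.$$
Then $H$ is an $H$-field with constant field $\mathbb R$, and it satisfies (A1) and (A3).

For $i\ge-1$ and $j\ge0$, put $h_{ij}=\sum_nr_n^is_n^jx^{r_n}$. Then $\partial h_{ij}=h_{i+1,j}+x^{-1}h_{i,j+1}$. By Fact 2.1,
$$K=\mathbb R(x^{\mathbb R})(h_{ij}:i,j\ge0)$$
is a truncation closed differential subfield. The series
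$$y=\sum_{m\ge0}\big(-D_{\mathrm{id}}^{-1}x^{-1}D_c\big)^mh_{-1,0}$$
is well defined, because its $m$-th summand has the nonzero exponents $r_n-m$. It satisfies $\partial y=h_{00}\in K$ and $y|_1=h_{-1,0}$.

The field $K\langle h_{-1,0}\rangle$ contains every $h_{-1,j}$. So $y|_1$ is differentially transcendental over $K$, provided that all the $h_{ij}$ are algebraically independent over $\mathbb R(x^{\mathbb R})$.

To prove this independence, take a nontrivial relation $P(h)=0$ of minimal degree. Its coefficients lie in $\mathbb R(x^U)$ for a finite-dimensional $\mathbb Q$-space $U\subseteq\mathbb R$. For each sufficiently large $n$ there is a $\mathbb Q$-linear map $b$ with $b(r_n)=1$ that vanishes on $U$ and on all other $r_m$. Applying $D_b$ to the relation gives
$$\sum_{i,j}r_n^is_n^j\,\frac{\partial P}{\partial X_{ij}}(h)=0.$$
By algebraic independence, every tail of the sequence $(r_n,s_n)$ is Zariski dense in the plane. So all these partial derivatives vanish at $h$, contradicting the minimality of $P$.
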